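\documentclass[11pt,a4paper,twoside]{amsart}

\usepackage{amssymb}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{prop}[theo]{\bf Proposition}
\newtheorem{lemma}[theo]{\bf Lemma}
\newtheorem{coro}[theo]{\bf Corollary}
\newtheorem{defi}[theo]{\bf Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\TT}{{\mathsf T}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ii}{{\mathrm i}}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Tr}{Tr}
\providecommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[Cycles of a product of random adjacent transpositions]
{The exact cycle-length law for a product of random adjacent transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, at every time $\tau$, the exact law of the length of the cycle
through a given point in the interchange process on $\Z$, the infinite version
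of a product of random adjacent transpositions. The law is expressed through a
planar Gaussian random walk killed outside a disc of radius $\sqrt\tau$. The
density of cycles turns out to be minus the logarithmic derivative of the
probability that the permutation preserves a half-line.

From this we obtain the expected absolute length of a product of $t$ random
simple reflections, a problem raised by Sj\"ostrand. The answer is exact in
$\tilde A_{n-1}$ for $t<n$ and has a bounded error in $A_n$, $B_n$ and $D_n$ for
$t=O(n)$. In $A_n$ it gives the asymptotic expected number of cycles for all
$t\le n^{3-\varepsilon}$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
In 2000, with genome rearrangements in mind, Eriksson, Eriksson and
Sj\"ostrand~\cite{ees} asked how far from the identity a product of $t$ random
adjacent transpositions lies on average. Their distance was the number of
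inversions, and exact answers were later found by Eriksen~\cite{eriksen} and
Bousquet-M\'elou~\cite{bm}. In 2004, Eriksen and Hultman~\cite{eh} treated
arbitrary transpositions and the \emph{absolute length}, which is the number of
points minus the number of cycles.

In 2010, Sj\"ostrand~\cite{sjostrand} solved a third version, with arbitrary
transpositions and inversions. He singled out the fourth as a problem for which
no method was known: how many \emph{cycles} does a product of random
\emph{adjacent} transpositions have?

Probabilists know this product as the interchange process on a path. Cycles of
the interchange process have been studied on many graphs since
T\'oth~\cite{toth} related them to the quantum Heisenberg ferromagnet in 1993.
On $\Z^d$ there are infinite cycles at large times, by Elboim and
Sly~\cite{es} for $d\ge5$ and by a recent preprint of Klippel~\cite{klippel} for
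$d\ge3$. In one dimension, Kozma and Sidoravicius have announced that the mean
length of the cycle through a point grows linearly in time, up to constant
factors, until it is comparable to the length of the path (see~\cite{gp}). The
exact distribution of this length is known on the complete graph~\cite{bk}. To
our knowledge it has not been known on any lattice.

Here we find it on $\Z$. If every edge acts at rate one and $L_\tau$ is the
length of the cycle through the origin at time $\tau$, then
\[
\Prob(L_\tau>k)=\sum_{j=0}^k q_j\,q_{k-j},
\]
where $q_j$ is the probability that a planar Gaussian random walk, started on
the boundary of a disc of radius $\sqrt\tau$, stays in the disc for $j$ steps.
The number of cycles per site is
\[
-\frac{d}{d\tau}\log\Prob\bigl(\text{the permutation at time $\tau$ preserves
$\{1,2,3,\dotsc\}$}\bigr).
\]
The first formula shows that $L_\tau$ is stochastically increasing in $\tau$ and
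that $\E L_\tau\sim\tau$. The second answers Sj\"ostrand's question up to an
error term, which we bound for all values of $t$.

After fixing notation, we recall three earlier results in
section~\ref{sec:known}. Section~\ref{sec:line} contains the main theorem and its
proof, which is based on the Yang--Baxter equation. In section~\ref{sec:coxeter}
we carry the result over to Coxeter groups, and section~\ref{sec:future} lists
what is left to do.

\section{Definitions and notation}
\noindent
For a Coxeter system $(W,S)$, the absolute length $\ell'(w)$ is the least number
of reflections with product $w$. It does not change when $W$ is replaced by a
standard parabolic subgroup containing $w$, see~\cite{dyer}. As
in~\cite{sjostrand}, $E^W_{S,\ell'}(t)$ denotes the mean of $\ell'$ for a
product of $t$ independent uniform elements of $S$. The group $A_n$ permutes
$\{1,\dotsc,n+1\}$ and is generated by the transpositions $s_i=(i\ \,i+1)$.
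Products are read from right to left. The letter $C$ stands for absolute
constants that may vary from line to line.

\begin{defi}
Put a card on each site of $\Z$ and a Poisson clock of rate one on each edge,
the clocks being independent. When a clock rings, swap the cards at the ends of
its edge. Let $\pi_\tau(x)$ be the position at time $\tau$ of the card that
started at $x$, and let $L_\tau$ be the length of the cycle of $\pi_\tau$
through $0$. Define
\[
\rho_k(\tau):=\frac{\Prob(L_\tau=k)}{k},\qquad
\rho(\tau):=\sum_{k\ge1}\rho_k(\tau),\qquad
Q_\tau:=\#\{x>0:\pi_\tau(x)\le0\}.
\]
\end{defi}
No cycle crosses an edge whose clock has not rung, so all cycles are finite. The
number $\rho_k$ is the density of $k$-cycles, $\rho$ is the density of all
cycles, and $Q_\tau$ is the current of the symmetric exclusion process with step
initial condition.

\begin{defi}
For $x,y\ge0$, let
\[
K(x,y):=e^{-x-y}\sum_{m\ge0}\frac{(xy)^m}{m!^2}=e^{-x-y}I_0(2\sqrt{xy}),
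\]
and let $K_\tau$ be the integral operator on $L^2[0,\tau]$ with this kernel. Let
$Z_0,Z_1,\dotsc$ be a random walk in the complex plane whose steps have density
$\pi^{-1}e^{-\abs{z}^2}$. For $Z_0=\sqrt\tau$, put
\[
q_j=q_j(\tau):=\Prob\bigl(\abs{Z_i}^2\le\tau\text{ for }0\le i\le j\bigr).
\]
\end{defi}
We will use three descriptions of $K$. First, integrating over the angle shows
that $K$ is the transition density of the Markov chain $\abs{Z_j}^2$. Hence
$q_j=(K_\tau^j1)(\tau)$ and $\|K_\tau\|<1$. By its series, $K_\tau$ is positive
semidefinite and of trace class.

Second, $K(x,y)=\Prob(\Pi_x=\Pi'_y)$, where $\Pi_x$ and $\Pi'_y$ are independent
Poisson variables with means $x$ and $y$. Since
$\frac{d}{dx}\Prob(\Pi_x>m)=\Prob(\Pi_x=m)$, we have
\begin{equation}\label{eq:poisson}
\Prob(\Pi_x>\Pi'_y)=\int_0^xK(x',y)\,dx',\qquad
\Prob(\Pi_x\ge\Pi'_y)=\int_y^\infty K(x,y')\,dy'.
\end{equation}

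Third, $K(x,y)$ is the constant term in $\xi$ of $e^{x/\xi+y\xi-x-y}$. With
$\xi=w/(w+1)$ this becomes
\begin{equation}\label{eq:contour}
K(x,y)=\oint_{\abs{w}=r}\frac{e^{x/w-y/(w+1)}}{w(w+1)}\,\frac{dw}{2\pi\ii},
\qquad 0<r<1.
\end{equation}

\section{Known results}\label{sec:known}
\noindent
The first two theorems below show what has been computed about cycles before.
Only the third one is used in our proofs.

\begin{theo}[Berestycki, Durrett, 2006]
Let $c>0$. The absolute length of a product of $\lfloor cn/2\rfloor$ uniform
transpositions of $n$ points, divided by $n$, tends in probability to
\[
1-\frac1c\sum_{k\ge1}\frac{k^{k-2}}{k!}(ce^{-c})^k.
\]
\end{theo}
The proof in~\cite{bd} compares cycles with components of a random graph. This
works because short cycles are rarely split. Adjacent transpositions split short
cycles all the time.

\begin{theo}[Alon, Kozma, 2013]
On a connected graph with $n$ vertices and nonzero Laplace eigenvalues
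$\lambda_1,\dotsc,\lambda_{n-1}$, the interchange process at time $\tau$ is an
$n$-cycle with probability $\frac1n\prod_i(1-e^{-\lambda_i\tau})$.
\end{theo}
Alon and Kozma~\cite{ak} expand the number of $k$-cycles in irreducible
characters. For $k=n$ only hook shapes occur, and there the spectrum of the
process is explicit. For general $k$ other shapes enter. On the complete graph
they can be handled because the generator is central~\cite{eh,bk}, which it is
not on a path.

\begin{theo}[Derrida, Gerschenfeld (2009); Imamura, Mallick, Sasamoto (2021)]
\label{th:dg}
For $z$ near $0$ we have
$\log\E(1-z)^{Q_\tau}=-\sum_{k\ge1}\mathcal I_k(\tau)z^k/k$, where
\[
\mathcal I_k(\tau)=\oint\dotsi\oint\prod_{i=1}^k
\frac{e^{\tau(\xi_i+1/\xi_i-2)}}{\xi_i\xi_{i+1}+1-2\xi_{i+1}}\,
\frac{d\xi_i}{2\pi\ii}.
\]
Here $\xi_{k+1}=\xi_1$ and the contours are small circles around $0$. For fixed
$k$ and $\tau\to\infty$, we have $\mathcal I_k(\tau)\sim\sqrt{\tau/(\pi k)}$.
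\end{theo}
This was derived by the Bethe ansatz in~\cite{dg} and proved in~\cite{ims}.
St\'ephan~\cite{stephan} wrote the same generating function as a Fredholm
determinant whose kernel is $K$ in other variables. These works concern the
current and make no statement about cycles.

\section{The infinite line}\label{sec:line}
\noindent
\begin{theo}\label{th:main}
For every $\tau>0$ the following statements are true.
\begin{enumerate}
\item[(a)] For $k\ge1$,
\[
\Prob(L_\tau=k)=k\int_{[0,\tau]^{k-1}}
K(\tau,x_1)K(x_1,x_2)\dotsm K(x_{k-1},\tau)\,dx_1\dotsm dx_{k-1},
\]
where the integral means $K(\tau,\tau)$ if $k=1$.
\item[(b)] For $k\ge0$,
\[
\Prob(L_\tau>k)=\sum_{j=0}^kq_j(\tau)\,q_{k-j}(\tau).
\]
\item[(c)] For $\abs z\le1$,
\[
\sum_{k\ge1}\rho_k(\tau)z^k=-\frac{\partial}{\partial\tau}\log\det(1-zK_\tau)
=-\frac{\partial}{\partial\tau}\log\E(1-z)^{Q_\tau}.
\]
In particular, $\rho(\tau)=-\frac{d}{d\tau}\log\Prob(Q_\tau=0)$.
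\end{enumerate}
\end{theo}

For example, part (a) gives
\[
\rho_2(\tau)=\tau-3\tau^2+\tfrac{17}{3}\tau^3-\tfrac{25}{3}\tau^4+\dotsb,\qquad
\rho(\tau)=1-\tau+\tau^2-\tfrac23\tau^3+\tfrac16\tau^4+\dotsb.
\]

\begin{proof}[Proof that (b) implies (a) and (c)]
Let
\[
m_k(\tau):=\langle1,K_\tau^k1\rangle
=\int_{[0,\tau]^{k+1}}K(x_0,x_1)\dotsm K(x_{k-1},x_k)\,dx_0\dotsm dx_k.
\]
As $K$ is symmetric, $m_k'=\sum_jq_jq_{k-j}$. So (b) says that
\begin{equation}\label{eq:mk}
\Prob(L_\tau>k)=m_k'(\tau).
\end{equation}
Subtracting the two formulas in~\eqref{eq:poisson} gives, for $x,y\in[0,\tau]$,
\[
K(x,y)=\int_y^\tau K(x,y')\,dy'-\int_0^xK(x',y)\,dx'+1-(K_\tau1)(x).
\]
With $(J\phi)(x)=\int_0^x\phi$, this says that $K_\tau$ is $K_\tau J-JK_\tau$
plus the rank one operator $\phi\mapsto\langle1,\phi\rangle(1-K_\tau1)$.
Multiply by $K_\tau^{k-1}$ and take the trace. The commutator drops out, so
\[
\Tr K_\tau^k=m_{k-1}-m_k\qquad\text{and}\qquad
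\Prob(L_\tau=k)=\frac{d}{d\tau}\Tr K_\tau^k.
\]
Differentiating the cyclic integral for the trace gives (a). It also follows that
$-\log\det(1-zK_\tau)=\sum_kz^k\int_0^\tau\rho_k$. The series $\sum\rho_k$
converges uniformly, since $\sum_{k>m}\rho_k\le1/m$, and we get the first
equality in (c).

For the second one, substitute $\xi_i=w_i/(w_i+1)$ in Theorem~\ref{th:dg}. The
integrand becomes the product over $i$ of
\[
\frac{e^{\tau/w_{i+1}-\tau/(w_i+1)}}{1+w_i-w_{i+1}}
=\frac{1}{1+w_i-w_{i+1}}
+\int_0^\tau\frac{e^{x_i/w_{i+1}-x_i/(w_i+1)}}{w_{i+1}(w_i+1)}\,dx_i.
\]
Expand the product. A term that uses the first summand of factor $i$ is
holomorphic at $w_{i+1}=0$ and contributes nothing. By~\eqref{eq:contour} the
remaining term gives $\mathcal I_k(\tau)=\Tr K_\tau^k$. Hence
$\E(1-z)^{Q_\tau}=\det(1-zK_\tau)$ near $z=0$. Both sides are entire in $z$,
because $Q_\tau$ is at most the number of rings of one clock.
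\end{proof}

The proof of (b) takes up the next four subsections. We discretize time and let
a transfer matrix act in the space direction, an idea due to
Suzuki~\cite{suzuki}. Loops get a weight $\theta$, and we differentiate at
$\theta=1$, as has been done for other loop models in~\cite{nr,povolotsky}. The
fusion procedure of Kulish, Reshetikhin and Sklyanin~\cite{krs} then produces a
linear system that determines $\rho_k$. We solve this system by a critical
branching process.

\subsection{A lattice model}
\noindent
Fix $N\ge1$ and $0<\delta<\frac12$. Take a grid with one column for each integer
and $2N$ rows, numbered from the bottom. Columns point up, odd rows point right
and even rows point left. Two paths arrive at each crossing. Independently for
all crossings, both go straight with probability $\delta/(1+\delta)$, and
otherwise both turn. The paths from the bottom to the top define a permutation of
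$\Z$. Let $L$ be the length of its cycle through $0$.

\begin{lemma}\label{lm:limit}
If $N\to\infty$ and $\delta=\tau/(2N)$, then $L$ converges in law to $L_\tau$.
\end{lemma}
\begin{proof}
Suppose that two consecutive turns in a rightward row lie in columns $m$ and
$m+r+1$. Then the card at $m$ moves to $m+r+1$ and the $r$ cards in between stay.
This is the effect of applying $s_m,\dotsc,s_{m+r-1}$ in this order and then
shifting by one. So the row sweeps from left to right, applies each $s_i$
independently with probability $\delta/(1+\delta)$, and shifts by $+1$. A leftward
row is the mirror image, and the shifts cancel in pairs.

The sequence of transpositions applied within a fixed finite interval therefore
converges in law to that of the interchange process up to time $\tau$. This
sequence determines the cycle through $0$ if it omits an edge on each side of
$0$. For a long interval, that happens with probability close to one.
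\end{proof}

Join the top of each column to its bottom by a wire carrying one \emph{mark}. The
$k$-cycles become the closed loops with $k$ marks. We fix $k\ge1$ and build this
cylinder column by column.

A \emph{state} is a bijection from the leftward rows to the rightward rows, with
a label in $\{0,1,\dotsc,k,\infty\}$ on each of its $N$ pairs. It records how
paths that enter the part built so far come back and how many marks they pass.
The label $\infty$ stands for any number above $k$. Let $V$ be the real vector
space with the states as a basis, and let $\one$ be the linear form that sums the
coordinates.

Consider the $2N$ rows and $a$ columns as $2N+a$ lines, each with an input and an
output. A permutation $M$ of the lines connects input $i$ to output $M(i)$. Given
a state $\omega$, join the output of each column to its input by a marked wire.
Join also the outputs of the leftward rows to the inputs of the rightward rows as
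prescribed by $\omega$, with the prescribed numbers of marks. The free ends are
now connected according to a new state $\omega'$. If $c$ closed loops with
exactly $k$ marks have been formed, put
\[
[M]\,\omega:=\theta^c\omega'.
\]
By linearity this defines an operator $[M]$ on $V$ for every $M$ in the group
algebra of the lines. Three properties follow directly from the definition.
\begin{enumerate}
\item[(i)] If $g$ lies in the group algebra of the columns, then $[gM]=[Mg]$.
Indeed, $g$ can be slid around the cylinder, since each column has one mark.
\item[(ii)] Placing one block of columns to the right of another composes their
operators, with the left block acting first.
\item[(iii)] At $\theta=1$, the form $\one[M]$ is $\one$ times the sum of the
coefficients of $M$.
\end{enumerate}

For two lines $i,j$, let
\[
R_{ij}(w):=\frac{w+(i\ j)}{w+1}.
\]
Expanding the products verifies $R_{ij}(w)R_{ij}(-w)=1$ and the Yang--Baxter
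equation
\begin{equation}\label{eq:yb}
R_{ij}(w)R_{il}(w+w')R_{jl}(w')=R_{jl}(w')R_{il}(w+w')R_{ij}(w).
\end{equation}
Number the columns $1,\dotsc,a$ from the left and give them parameters
$u_1,\dotsc,u_a$. To a row, called line $0$ for the moment, we assign
\begin{align*}
&R_{0a}(\delta-u_a)\dotsm R_{01}(\delta-u_1)&&\text{if it points right,}\\
&R_{01}(\delta+u_1)\dotsm R_{0a}(\delta+u_a)&&\text{if it points left.}
\end{align*}
Let $M(u_1,\dotsc,u_a)$ be the product of these elements over all rows, with the
bottom row acting first. One column of our model is $\TT:=[M(0)]$.

At $\theta=1$, the operator $\TT$ is the transition matrix of a Markov chain. A
column in which all paths turn sends every state to one and the same state, so
the eigenvalue $1$ is algebraically simple. For $\theta$ near $1$ it continues
analytically to a simple eigenvalue, with an analytic eigenvector $\Psi_\theta$
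normalized by $\one\Psi_\theta=1$. The stationary law $\Psi_1$ is the law of the
state of the half-cylinder formed by all negative columns.

Write a dot for the derivative at $\theta=1$. Then $\one\dot\TT\Psi_1$ is the
expected number of loops with $k$ marks that are closed when column $0$ is added.
Each loop is closed by exactly one column, so translation invariance gives
\begin{equation}\label{eq:density}
\Prob(L=k)=k\cdot\one\dot\TT\Psi_1.
\end{equation}

\subsection{Fusion}
\noindent
For an interval $I$ of columns, let $e^+_I$ be the average of all permutations of
$I$, and let $e^-_I$ be their signed average. We omit the index when $I$ consists
of all $a$ columns.

\begin{lemma}\label{lm:row}
Let $\mathcal R=R_{0a}(w-a+1)\dotsm R_{02}(w-1)R_{01}(w)$. With
$\bar w=w-a+1$ and $\Sigma=\sum_{j=1}^a(0\ j)$, we have
\[
\mathcal Re^+=\frac{\bar w+\Sigma}{w+1}\,e^+,\qquad
e^-\mathcal R=e^-\,\frac{\bar w(w+\Sigma)}{w(w+1)}.
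\]
\end{lemma}
\begin{proof}
Both formulas hold for $a=1$. Put $\Sigma'=\Sigma-(0\ a)$. For $0<j<a$ we have
$(0\ a)(0\ j)=(0\ j)(j\ a)=(j\ a)(0\ a)$, and therefore
\begin{align*}
\bigl(\bar w+(0\ a)\bigr)(\bar w+1+\Sigma')\,e^+&=(\bar w+1)(\bar w+\Sigma)\,e^+,\\
e^-\bigl(\bar w+(0\ a)\bigr)(w+\Sigma')&=e^-\,\bar w(w+\Sigma).
\end{align*}
These are the induction steps from $a-1$ to $a$.
\end{proof}

From now on $M=M(u-a+1,\dotsc,u-1,u)$, and
\[
\TT^\pm_a(u):=[Me^\pm],\qquad\TT_0^\pm:=1.
\]
In every row the arguments decrease by one from each crossing to the next. Thus
Lemma~\ref{lm:row} applies, with
\begin{equation}\label{eq:args}
(w,\bar w)=
\begin{cases}
(\delta-u+a-1,\ \delta-u)&\text{in a rightward row,}\\
(\delta+u,\ \delta+u-a+1)&\text{in a leftward row.}
\end{cases}
\end{equation}
Since $\Sigma$ commutes with $e^\pm$, the lemma can be used in one row after
another. In $Me^+$ and in $e^-M$ we may therefore replace each row by the
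corresponding fraction. The same argument works for any interval $I$ of columns,
because crossings outside $I$ commute with $e_I^\pm$. This gives
\begin{equation}\label{eq:manin}
Me_I^+=e_I^+Me_I^+,\qquad e_I^-M=e_I^-Me_I^-.
\end{equation}

\begin{lemma}\label{lm:fusion}
For $a\ge1$, the operator $\TT_a^+(u)$ commutes with $\TT$, and
\begin{equation}\label{eq:macmahon}
\sum_{b=0}^a(-1)^b\,\TT^-_b(u)\,\TT^+_{a-b}(u-b)=0.
\end{equation}
\end{lemma}
\begin{proof}
Everything is rational in $u$, so we may take $u$ generic. Add a column $*$ with
parameter $0$ to $M$. Call the result $M'$ if it is added on the left and $M''$
if it is added on the right. Put $G=R_{*a}(-u_a)\dotsm R_{*1}(-u_1)$, where
$u_j=u-a+j$. By~\eqref{eq:yb},
\begin{align*}
R_{*j}(-u_j)R_{0j}(\delta-u_j)R_{0*}(\delta)
&=R_{0*}(\delta)R_{0j}(\delta-u_j)R_{*j}(-u_j),\\
R_{*j}(-u_j)R_{0*}(\delta)R_{0j}(\delta+u_j)
&=R_{0j}(\delta+u_j)R_{0*}(\delta)R_{*j}(-u_j).
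\end{align*}
Using these for $j=1,\dotsc,a$ in every row gives $GM'=M''G$. Write $e$ for
$e^+_{[1,a]}$. We have $M''e=eM''e$, and $Ge=eGe$ by Lemma~\ref{lm:row}. The
inverse of $G$ is a polynomial in $G$, so $G^{-1}e=eG^{-1}e$ too. Now (i) yields
\[
[M'e]=[G^{-1}M''Ge]=[G^{-1}eM''eGe]=[eGeG^{-1}eM'']=[eM'']=[M''e].
\]
By (ii) this says that $\TT_a^+(u)\TT=\TT\,\TT_a^+(u)$.

Equation~\eqref{eq:macmahon} is a version of MacMahon's master theorem, and we
adapt the proof of Molev and Ragoucy~\cite{mr}. Let $P_b=e^+_{[1,b]}$,
$A_b=e^-_{[b,a]}$ and $F_b=P_bA_{b+1}$, with $P_0=A_{a+1}=1$. For $1\le b<a$,
\[
P_{b+1}=\frac{P_b(1+bs_b)P_b}{b+1},\qquad
A_b=\frac{A_{b+1}\bigl(1-(a-b)s_b\bigr)A_{b+1}}{a-b+1}.
\]
Together with (i) and~\eqref{eq:manin}, these give
\begin{align*}
[MP_bA_b]&=[MP_bA_bP_b]=\frac{[MF_b]-(a-b)[MF_bs_bF_b]}{a-b+1},\\
[MP_{b+1}A_{b+1}]&=[MA_{b+1}P_{b+1}A_{b+1}]=\frac{[MF_b]+b[MF_bs_bF_b]}{b+1}.
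\end{align*}
Put $D_b=b(a-b+1)[MP_bA_b]$ for $1\le b\le a$, and $D_0=D_{a+1}=0$. Then
$D_b+D_{b+1}=a[MF_b]$ for $1\le b<a$, and by definition also for $b=0$ and $b=a$.
Hence $\sum_b(-1)^b[MF_b]=0$. Finally,
$[MF_{a-b}]=\TT^-_b(u)\TT^+_{a-b}(u-b)$ by (ii).
\end{proof}

\subsection{A linear system}
\noindent
For a sequence of functions $h_0=0,h_1,h_2,\dotsc$ and $a\ge2$, write
\[
\nabla h_a(u):=h_a(u)-h_{a-1}(u)-h_{a-1}(u-1)+h_{a-2}(u-1).
\]

\begin{defi}
Such a sequence is \emph{admissible} if it satisfies three conditions.
\begin{enumerate}
\item[(A1)] Each $h_a$ is rational and finite at infinity. Its only possible poles
are $-1-\delta$ and $a+\delta$, and they have order at most $N$.
\item[(A2)] For $a\ge2$, the function $\nabla h_a$ vanishes to order at least $N$
at $\delta$ and at $a-1-\delta$.
\item[(A3)] $\nabla h_a=0$ for all large $a$.
\end{enumerate}
\end{defi}

\begin{lemma}\label{lm:admissible}
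The sequence $h_a(u):=\one\dot\TT^+_a(u)\Psi_1$ is admissible. Its value at
infinity is $1/k$ for $a\ge k$ and $0$ for $a<k$.
\end{lemma}
\begin{proof}
The statement about poles follows from Lemma~\ref{lm:row} and~\eqref{eq:args}. As
$u\to\infty$ we have $M\to1$. So $h_a(\infty)$ is the mean number of $k$-cycles
in a uniform permutation of $a$ points, which is as claimed.

Let $\Lambda_a^\pm(u)=\one\TT_a^\pm(u)\Psi_\theta$. By (iii) and
$\one\dot\Psi=0$, we have $\dot\Lambda_a^\pm=\one\dot\TT_a^\pm\Psi_1$. Since
$\TT^+_a(u)$ commutes with $\TT$ and our eigenvalue is simple,
$\TT^+_a(u)\Psi_\theta=\Lambda_a^+(u)\Psi_\theta$. Thus~\eqref{eq:macmahon} gives
\[
\sum_{b=0}^a(-1)^b\Lambda_b^-(u)\Lambda^+_{a-b}(u-b)=0.
\]
At $\theta=1$, property (iii) shows that $\Lambda^+_b=1$ for all $b$, that
$\Lambda_0^-=\Lambda_1^-=1$, and that $\Lambda_b^-=0$ for $b\ge2$.
Differentiating, we find
\[
h_a(u)-h_{a-1}(u-1)+\sum_{b=1}^a(-1)^b\dot\Lambda_b^-(u)=0.
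\]
Subtracting the same equation for $a-1$ leaves
$\nabla h_a=(-1)^{a-1}\one\dot\TT_a^-\Psi_1$ for $a\ge2$.

By Lemma~\ref{lm:row} and~\eqref{eq:args}, $\TT_a^-(u)$ has the factor
$(\delta-u)^N(\delta+u-a+1)^N$. At both of its roots, $w$ equals $a-1$ or
$2\delta$ in every row, so no denominator vanishes. This proves (A2).

For (A3), fix a state $\omega$ and a permutation $M_0$ occurring in $M$. Their
contribution to $\one\dot\TT_a^-\Psi_1$ is a multiple of $\sum_g\sgn(g)c(g)$.
Here $g$ runs over the permutations of the columns, and $c(g)$ counts the loops
with $k$ marks formed in $[M_0g]\omega$. Every passage through $g$ comes with a
mark, so such a loop passes through $g$ at most $k$ times. Thus $c$ is a sum of
indicators, each of which prescribes at most $k$ values of $g$. When $a\ge k+2$,
the signed sum of each indicator is zero.
\end{proof}

\begin{lemma}\label{lm:unique}
An admissible sequence is determined by its values at infinity.
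\end{lemma}
\begin{proof}
The conditions are linear, so suppose that $h_a(\infty)=0$ for all $a$. Write
$h_a(u)=\alpha_a(u)+\gamma_a(u-a)$, where $\alpha_a$ and $\gamma_a$ vanish at
infinity and have their only possible poles at $-1-\delta$ and $\delta$,
respectively. Let $\hat\alpha_a=\alpha_a-\alpha_{a-1}$ and
$\hat\gamma_a=\gamma_a-\gamma_{a-1}$. Then
\[
\nabla h_a(u)=\hat\alpha_a(u)-\hat\alpha_{a-1}(u-1)
+\hat\gamma_a(u-a)-\hat\gamma_{a-1}(u-a+1).
\]
The four terms have their poles at four different points, so $\nabla h_a=0$ forces
all of them to vanish. By (A3), $\hat\alpha_a=\hat\gamma_a=0$ for large $a$.

Suppose that $\hat\alpha_a=\hat\gamma_a=0$ for some $a\ge2$. Then $\nabla h_a$ has
at most $2N$ poles, counted with multiplicity. It vanishes at infinity, and (A2)
gives $2N$ further zeros because $\delta\ne a-1-\delta$. Hence $\nabla h_a=0$ and
$\hat\alpha_{a-1}=\hat\gamma_{a-1}=0$. By downward induction all the differences
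vanish. Since $h_0=0$, so does every $h_a$.
\end{proof}

\subsection{The solution}
\noindent
We will exhibit admissible sequences for all $k$ at once. Their product form was
suggested by the analytic Bethe ansatz for $\mathfrak{gl}(2|1)$,
see~\cite{tsuboi}, but the verification is direct.

Let $\eta=2\delta$. Consider a branching process in which an individual has no
children with probability $1/(1+\eta)$, and otherwise has a geometric number of
children in $\{1,2,\dotsc\}$ with mean $(1+\eta)/\eta$. The offspring generating
function $F$ satisfies $1/(1-F(s))=1/(1-s)+1/\eta$. This means that
\[
F(\chi(u))=\chi(u+1),\qquad\text{where }\chi(u):=\frac{u-\delta}{u+\delta}.
\]
Start with $Y_0=N$ individuals, and let $Y_{j+1}$ be the minimum of $N$ and the
number of children of $Y_j$ individuals. For $0<z<1$, let $Y$ be the value of this
chain at an independent time that equals $j\ge0$ with probability $(1-z)z^j$.
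Define
\[
f(u):=\E\,\chi(u+1)^Y.
\]
Then $f(\infty)=1$, and the only pole of $f$ is $-1-\delta$, of order at most $N$.
If $\tilde Y$ is the number of children of $Y$ individuals, then
$f(u)=\E\chi(u)^{\tilde Y}$ and $\Prob(Y=m)=z\Prob(\tilde Y=m)$ for $m<N$.
Therefore
\begin{equation}\label{eq:fzero}
f(u-1)-zf(u)\quad\text{vanishes to order at least $N$ at }u=\delta.
\end{equation}
Let $\beta(u)$ be $\frac12$ plus the principal part of $f(u)f(-1-u)$ at
$-1-\delta$. This product is invariant under $u\mapsto-1-u$, so
\begin{equation}\label{eq:beta}
f(u)f(-1-u)=\beta(u)+\beta(-1-u).
\end{equation}

\begin{prop}\label{pr:lattice}
In the lattice model, for $0<z<1$,
\[
\E z^L=\frac{z}{1-z}\left(\oint_{\abs w=1/2}\frac{f(w)f(-1-w)}{w(w+1)}\,
\frac{dw}{2\pi\ii}-zf(0)^2\right).
\]
\end{prop}
\begin{proof}
With $v=a-1-u$, put
\[
H_a(u):=\frac{z}{1-z}\bigl(\beta(u)+\beta(v)-z^af(u)f(v)\bigr).
\]
This is a power series in $z$, convergent for $\abs z<1$, whose coefficients
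satisfy (A1). We have $H_0=0$ by~\eqref{eq:beta}, and
$H_a(\infty)=z+\dotsb+z^a$. The terms with $\beta$ cancel in $\nabla H_a$, which
leaves
\[
\nabla H_a(u)=-\frac{z^{a-1}}{1-z}\bigl(f(u-1)-zf(u)\bigr)\bigl(f(v-1)-zf(v)\bigr).
\]
Both factors are regular when $u,v>0$, so~\eqref{eq:fzero} gives (A2). The
coefficient of $z^k$ vanishes for $a\ge k+2$, which is (A3).

By Lemmas~\ref{lm:admissible} and~\ref{lm:unique}, the coefficient of $z^k$ in
$H_a$ is $kh_a$. Now~\eqref{eq:density} shows that
\[
\E z^L=H_1(0)=\frac{z}{1-z}\bigl(2\beta(0)-zf(0)^2\bigr).
\]
Insert~\eqref{eq:beta} in the contour integral. The term $\beta(w)$ contributes
$\beta(0)$ through the residue at $0$. The term $\beta(-1-w)$ is holomorphic
outside the contour and contributes $\beta(0)$ through the residue at $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Let $N\to\infty$ with $\eta=2\delta=\tau/N$. Denote by $\Gamma(x)$ a sum of
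$\Pi_x$ independent standard exponential variables. If $\eta m\to x$, then $\eta$
times the number of children of $m$ individuals converges in law to $\Gamma(x)$.
By induction, $\eta Y_j$ converges in law to $X_j$, where
\[
X_0=\tau,\qquad X_{j+1}=\min\bigl(\tau,\Gamma(X_j)\bigr).
\]
Let $X$ be the value of this Markov chain at a geometric time as above, and let
$X'$ be an independent copy of $X$. We have $\chi(u)^m-e^{-\eta m/u}\to0$
uniformly for $m\le N$ and $\abs u\ge\frac12$. So $f(u)\to\E e^{-X/(u+1)}$
boundedly for $\abs{u+1}\ge\frac12$. Lemma~\ref{lm:limit},
Proposition~\ref{pr:lattice} and~\eqref{eq:contour} now give
\begin{equation}\label{eq:almost}
(1-z)\,\E z^{L_\tau}=z\,\E K(X,X')-p_0^2,
\end{equation}
where $p_0:=z\,\E e^{-X}=\Prob(X=0)$.

Viewing the exponentials as the gaps of a Poisson process, we see that
\begin{equation}\label{eq:dual}
\Prob(\Gamma(x)>y)=\Prob(\Pi_x>\Pi'_y)=\int_0^xK(x',y)\,dx'.
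\end{equation}
By induction, $\Prob(X_j>y)=(K_\tau^j1)(y)$ for $0\le y<\tau$. Letting $y$
increase to $\tau$ gives $\Prob(X_j=\tau)=q_j$, and so
\[
p:=\Prob(X=\tau)=(1-z)\sum_{j\ge0}q_jz^j.
\]

Consider $\phi(y)=1-z+z\Prob(\Gamma(X)>y)$. It equals $\Prob(X>y)$ for
$0\le y<\tau$, and $\phi(\tau)=p$. The only atoms of $X$ are $0$ and $\tau$, so
\[
\E\phi(X')=\Prob(X>X')+p^2=\tfrac12(1-p_0^2-p^2)+p^2.
\]
On the other hand, \eqref{eq:dual} and the symmetry between $X$ and $X'$ give
\[
\E\phi(X')=1-z+\tfrac z2\bigl(1-\E K(X,X')\bigr).
\]
Comparing the two, we find that the right-hand side of~\eqref{eq:almost} equals
$1-z-p^2$. Consequently
\[
\sum_{k\ge0}\Prob(L_\tau>k)z^k=\frac{1-\E z^{L_\tau}}{1-z}
=\frac{p^2}{(1-z)^2}=\Bigl(\sum_{j\ge0}q_jz^j\Bigr)^2.\qedhere
\]
\end{proof}

\subsection{Monotonicity and large times}
\noindent
A transposition may split a cycle as well as merge two, so the first statement
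below is not apparent from the dynamics.

\begin{coro}\label{co:large}
\leavevmode
\begin{enumerate}
\item[(a)] $\Prob(L_\tau>k)$ is nondecreasing in $\tau$ for every $k$. Hence
$\rho$ is nonincreasing.
\item[(b)] Let $j_1<j_2<\dotsb$ be the positive zeros of the Bessel function
$J_0$. For $x>0$,
\[
\lim_{\tau\to\infty}\Prob(L_\tau>x\tau)
=\sum_{i\ge1}\Bigl(\frac{4}{j_i^2}+x\Bigr)e^{-j_i^2x/4}.
\]
All moments of $L_\tau/\tau$ converge, and $\E L_\tau\sim\tau$.
\item[(c)] $\rho(\tau)\sim\zeta(3/2)/\sqrt{4\pi\tau}$ as $\tau\to\infty$.
\end{enumerate}
\end{coro}
\begin{proof}
(a) Translate the discs so that they are internally tangent at the starting point
of the walk. They are then nested, so every $q_j$ is nondecreasing in $\tau$. Now
use Theorem~\ref{th:main}(b) and $\rho(\tau)=\E(1/L_\tau)$.

(b) The ratio $m_k(\tau)/\tau$ is the probability that the walk, started
uniformly in the disc of radius $\sqrt\tau$, stays there for $k$ steps. For
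Brownian motion with generator $\frac14\Delta$ in the unit disc, the corresponding
probability at time $x$ is $U(x)=\sum_i4j_i^{-2}e^{-j_i^2x/4}$, by the
Fourier--Bessel expansion of the constant function. Let $k=\lfloor x\tau\rfloor$.
By the invariance principle, $m_k(c\tau)/\tau\to cU(x/c)$ for every $c>0$. These
functions of $c$ are convex by~\eqref{eq:mk} and (a), so their derivatives at
$c=1$ converge as well. This gives $\Prob(L_\tau>k)\to U(x)-xU'(x)$.

For $\tau\ge1$, the walk leaves the disc of radius $\sqrt{2\tau}$ within
$\lceil\tau\rceil$ steps with probability at least $1/C$, wherever it starts.
Thus $\Prob(L_\tau>k)\le m_k(2\tau)/\tau\le Ce^{-k/(C\tau)}$ for all $k$, and the
moments converge. The limiting mean is $32\sum_ij_i^{-4}$, which is $1$ by
Rayleigh's formula.

(c) The $k$-step density of $\abs{Z_j}^2$ is $K(x/k,y/k)/k$, and
$K(x,x)\le C/\sqrt x$. Hence
$\mathcal I_k(\tau)=\Tr K_\tau^k\le C\sqrt{\tau/k}$. Theorem~\ref{th:dg} and
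dominated convergence give
$\int_0^\tau\rho=\sum_k\mathcal I_k(\tau)/k\sim\zeta(3/2)\sqrt{\tau/\pi}$. As
$\rho$ is monotone, this asymptotic relation may be differentiated.
\end{proof}

\section{The Coxeter groups of type A, B, D and affine A}\label{sec:coxeter}
\noindent
We return to a finite number of generators and a fixed number of factors. The
function $\rho$ is given by Theorem~\ref{th:main}. It is real analytic, since
$\det(1-K_\tau)$ is entire in $\tau$ and positive for $\tau\ge0$.

\begin{theo}\label{th:coxeter}
\leavevmode
\begin{enumerate}
\item[(a)] For $n\ge3$ and $0\le t<n$,
\[
E^{\tilde A_{n-1}}_{S,\ell'}(t)=-\sum_{r=1}^t\binom tr\frac{\rho^{(r)}(0)}{n^{r-1}}
=t-\frac2n\binom t2+\frac4{n^2}\binom t3-\frac4{n^3}\binom t4+\dotsb.
\]
\item[(b)] Let $W$ be $A_n$, $B_n$ or $D_n$, and fix $\tau_0>0$. Uniformly for
$t\le\tau_0n$,
\[
E^W_{S,\ell'}(t)=n\bigl(1-\rho(t/n)\bigr)+O(1).
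\]
\item[(c)] For all $t\ge n\ge2$,
\[
\Bigl|E^{A_n}_{S,\ell'}(t)-n\bigl(1-\rho(t/n)\bigr)\Bigr|
\le C\bigl(1+nt^{-1/3}\bigr)\log^3n.
\]
\end{enumerate}
\end{theo}
For fixed $\varepsilon>0$, the expected number of cycles in $A_n$ is therefore
asymptotic to $n\rho(t/n)$, uniformly for $t\le n^{3-\varepsilon}$. If also
$t/n\to\infty$, it is asymptotic to
\[
\zeta(3/2)\,\frac{n^{3/2}}{\sqrt{4\pi t}}.
\]

\subsection{Short products}
\noindent
\begin{proof}[Proof of Theorem~\ref{th:coxeter}(a)]
Extend $\ell'$ linearly to the group algebra and put
$\mathcal L=\sum_{s\in S}(s-1)$. The expectation is
\[
\ell'\bigl((1+\mathcal L/n)^t\bigr)=\sum_{r=1}^t\binom trn^{-r}\ell'(\mathcal L^r).
\]
For $r<n$, each term $(s_{i_1}-1)\dotsm(s_{i_r}-1)$ of $\mathcal L^r$ omits a
generator, so it lives in a direct product of symmetric groups. Since $\ell'$ is
additive over direct factors, it vanishes on the term unless the letters form a
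single arc of the Coxeter diagram. By rotation, $\ell'(\mathcal L^r)=nc_r$, where
$c_r$ does not depend on $n$.

The same calculation applies to the adjacent transpositions of $n$ points on a
circle. Fix $m$ and take $n>2m+4$. The interchange process on this circle has
$1-\sum_{r=1}^mc_r\tau^r/r!+O(\tau^{m+1})$ cycles per site on average, as
$\tau\to0$. Under the natural coupling, its cycle through $0$ agrees with that of
$\pi_\tau$ unless the first $m+1$ clocks on one side of $0$ have all rung. That
event has probability $O(\tau^{m+1})$, so $c_r=-\rho^{(r)}(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:coxeter}(b)]
We may assume that $n\ge4$. Write $g(m)=E^{A_n}_{S,\ell'}(m)$ and $\tau=t/n$. The
interchange process on $n+1$ points at time $\tau$ has mean absolute length
$\E g(\Pi_t)$. Join many copies of this path end to end. Each new edge rings
$\tau$ times on average, and each ring changes the number of cycles by one. The
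mean number of cycles per site in the long path tends to $\rho(\tau)$, so
\[
\bigl|\E g(\Pi_t)-(n+1)(1-\rho(\tau))\bigr|\le\tau.
\]

Let $\pi$ be a product of $m$ random generators, and let $s,s'$ be two more. Then
\[
g(m+2)-2g(m+1)+g(m)
=\E\bigl[\ell'(\pi ss')-\ell'(\pi s)-\ell'(\pi s')+\ell'(\pi)\bigr].
\]
The bracket has absolute value at most $2$. By additivity, it vanishes if some
generator strictly between $s$ and $s'$ is absent from the $m$ letters. Put
$\kappa=1-1/n$. Occupancy events are negatively associated, so $d$ given generators
are all present with probability at most $(1-\kappa^m)^d$. Summing over the
positions of $s'$, we see that the second difference is at most $6\kappa^{-m}/n$
in absolute value. Taylor's formula at $t$ and the Cauchy--Schwarz inequality give
\[
\abs{\E g(\Pi_t)-g(t)}\le\frac6n\,\E\bigl[(\Pi_t-t)^2\kappa^{-\Pi_t-t}\bigr]
\le\frac6n\,\kappa^{-t}\sqrt{t+3t^2}\;e^{t(\kappa^{-2}-1)/2}.
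\]
This is bounded for $t\le\tau_0n$, which settles $A_n$.

In $B_n$ and $D_n$, all generators but one generate $A_{n-1}$. The exceptional
generator occurs $\tau$ times on average, and deleting or adding a letter
multiplies the product by a reflection. Hence
$\abs{E^W_{S,\ell'}(t)-E^{A_{n-1}}_{S,\ell'}(t)}\le2\tau$. Since $\rho$ is smooth,
replacing $n-1$ by $n$ in the main term costs $O(1)$.
\end{proof}

\subsection{Long products}
\noindent
When $t/n$ is large, we need to know that few cycles are affected by cutting the
path.

\begin{lemma}\label{lm:few}
Consider a product of $t=\tau n$ random generators of $A_n$, where
$\tau\ge\frac12$, and put $\lambda=\log(2+\min(\tau,n))$. Let $I_1,\dotsc,I_c$ be
disjoint intervals with at most $d$ points each, where
$d\le\lceil\sqrt\tau\rceil$. Then
\[
\sum_{j=1}^c\E\,\#\{\text{cycles meeting }I_j\}
\le C\lambda\Bigl(c+\frac{\lambda dn}{\tau}\Bigr).
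\]
\end{lemma}
\begin{proof}
Let $\mu_t$ be the law of the product. Up to a factor of two, it suffices to prove
the bound for $\mu=(\mu_t+\mu_{t+1})/2$. For a permutation $\sigma$, put
\[
\mathcal E(\sigma):=\sum_\pi\Bigl(\sqrt{\mu(\sigma\pi)}-\sqrt{\mu(\pi)}\Bigr)^2.
\]
The laws $\mu_t$ and $\mu_{t+1}$ live on opposite parities, so
$\mathcal E(s_i)=\sum_\pi(\sqrt{\mu_t(s_i\pi)}-\sqrt{\mu_{t+1}(\pi)})^2$. This is
at most the relative entropy of $\mu_t(s_i\,\cdot)$ with respect to $\mu_{t+1}$.
The average of these relative entropies over $i$ is
$\mathrm H(\mu_{t+1})-\mathrm H(\mu_t)$, where $\mathrm H$ is the entropy.
Entropy increments of a random walk on a group are nonincreasing~\cite{kv}, so
this average is at most $\mathrm H(\mu_t)/t$. Each card has at most $n+1$
positions and moves at most $2\tau$ times on average, whence
$\mathrm H(\mu_t)\le Cn\lambda$. We conclude that
\begin{equation}\label{eq:energy}
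\sum_{i=1}^n\mathcal E(s_i)\le C\lambda n/\tau.
\end{equation}

Let $I$ be one of the intervals and let $A=\{y_1<\dotsb<y_m\}\subseteq I$. For
$y\in A$, let $\pi_A(y)$ be the first of $\pi(y),\pi^2(y),\dotsc$ that lies in
$A$. Put $p_{ij}=\mu(\pi_A(y_i)=y_j)$ and $\sigma_j=(y_j\ y_{j+1})$. For fixed
$j$, the events $\{\pi_A(y_i)=y_j\}$ partition the group, and left multiplication
by $\sigma_j$ maps them to the events $\{\pi_A(y_i)=y_{j+1}\}$. The triangle
inequality on each event gives
\[
\sum_i\bigl(\sqrt{p_{ij}}-\sqrt{p_{i,j+1}}\bigr)^2\le\mathcal E(\sigma_j).
\]
For each $i$, some $p_{ij}$ is at most $1/m$, so
$p_{ii}\le2/m+2m\sum_j(\sqrt{p_{ij}}-\sqrt{p_{i,j+1}})^2$. The mean number of
fixed points of $\pi_A$ is thus at most $2+2m\sum_j\mathcal E(\sigma_j)$.

The function $\sqrt{\mathcal E}$ is subadditive, and $\sigma_j$ is a product of
the $s_i$ with $y_j\le i<y_{j+1}$, each used at most twice. Hence
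\[
\mathcal E(\sigma_j)\le4(y_{j+1}-y_j)\sum_{y_j\le i<y_{j+1}}\mathcal E(s_i).
\]
Now let $A$ be a uniform $m$-subset of $I$. It avoids $r$ given points with
probability at most $(1-m/\abs I)^r$. So the gap of $A$ containing a given edge,
taken as zero if there is none, has mean length at most $2\abs I/m$. On average,
$\pi_A$ then has at most $2+16d\,\mathcal E_I$ fixed points, where $\mathcal E_I$
is the sum of $\mathcal E(s_i)$ over the edges of $I$.

Reveal the points of $I$ in uniformly random order. The $m$th point lies on a new
cycle exactly when it is fixed by $\pi_A$, with $A$ the set of the first $m$
points. The mean number of cycles meeting $I$ is therefore at most
\[
\sum_{m=1}^{\abs I}\frac{2+16d\,\mathcal E_I}{m}\le C\lambda(1+d\,\mathcal E_I).
\]
Summing over the intervals and using~\eqref{eq:energy} finishes the proof.
\end{proof}

Partition the whole path into intervals of $\lceil\sqrt\tau\rceil$ points, the
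last one possibly shorter. The lemma then shows that
\begin{equation}\label{eq:all}
\E\,\#\{\text{cycles}\}\le C\lambda^2(1+n/\sqrt\tau).
\end{equation}
We may also divide the inequality of the lemma by the number of intervals and let
$n\to\infty$ with $t=\lceil\tau n\rceil$. Away from the ends, the product converges
locally to $\pi_\tau$, as in Lemma~\ref{lm:limit}. For $\tau\ge1$ this gives
\begin{equation}\label{eq:local}
\E\,\#\bigl\{\text{cycles of $\pi_\tau$ meeting }
\{1,\dotsc,\lceil\sqrt\tau\rceil\}\bigr\}\le C\log^2(2+\tau).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:coxeter}(c)]
Let $\tau=t/n$ and $\nu=n/\sqrt\tau$, so that $\nu^{2/3}=nt^{-1/3}$. We must
compare the mean number of cycles with $(n+1)\rho(\tau)$. If $\nu$ is below a large
absolute constant, both are at most $C\log^2n$ by~\eqref{eq:all} and
Corollary~\ref{co:large}(c). So assume that $\nu$ is large, and in particular that
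$\tau\le n^2$.

Cut $\{1,\dotsc,n+1\}$ into $b=\lceil\nu^{1/3}\rceil$ intervals $B$, each having
$n_B$ edges with $n/(2b)\le n_B\le n/b$. Call a cycle \emph{interior} to $B$ if it
lies in $B$ and none of its cards ever visits an endpoint of $B$. Any other cycle
that meets $B$ has a card that visits an endpoint. We use these notions both for
the product in $A_n$ and for $\pi_\tau$.

In either model a single card performs a simple random walk, which in $A_n$ is lazy
and reflected at the ends. By the exponential maximal inequality, it reaches
distance $r$ with probability at most $Ce^{-r/\sqrt\tau}$. Let
$w=\lceil2\sqrt\tau\log n\rceil$. The mean number of cards that visit a given site
after starting more than $w$ steps away is then at most $C$. Apart from $Cb$ cycles
on average, the cycles that meet some $B$ without being interior must therefore
meet the set $\Omega$ of sites within distance $w$ of an endpoint.

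\emph{The infinite line.} The part of $\Omega$ around one endpoint is covered by
$C\log n$ intervals as in~\eqref{eq:local}. The number $\abs B\rho(\tau)$ is the
mean of the sum, over all cycles, of the fraction of the cycle that lies in $B$.
Thus the mean number of interior cycles of $\pi_\tau$ differs from
$(n+1)\rho(\tau)$ by at most $Cb\log^3n$.

\emph{The finite path.} If $\tau b<\nu$, then
$\abs\Omega\le Cbw\le C\sqrt{b\nu}\log n$. Otherwise put
$d=\lceil\sqrt{\tau b/\nu}\rceil$ and cover $\Omega$ by at most
$Cbw/d\le C\sqrt{b\nu}\log n$ disjoint intervals of at most $d$ points. Then
$dn/\tau\le2\sqrt{b\nu}$, and Lemma~\ref{lm:few} applies. In both cases the mean
number of cycles that are not interior is at most
$C\sqrt{b\nu}\log^2n\le C\nu^{2/3}\log^2n$.

\emph{The interior cycles.} In both models, the number of cycles interior to $B$
is the same function of the word formed by the transpositions within $B$. Given
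its length, this word is uniform. The length is binomial with parameters $t$ and
$n_B/n$ in one model, and Poisson with the same mean $\tau n_B$ in the other. These
two laws are at total variation distance at most $n_B/n\le1/b$, by~\cite{bh}.

For any length of at least $\tau n_B/2$, the bound~\eqref{eq:all} for $A_{n_B}$
shows that the conditional mean number of interior cycles is at most
$C(\nu/b)\log^2n$. Smaller lengths have probability at most
$e^{-\tau n_B/8}\le e^{-n^{2/3}/C}$, and there are never more than $n$ interior
cycles. Summing over the $b$ intervals, the two mean numbers of interior cycles
differ by at most $C(\nu/b)\log^2n$.

All three errors are at most $C\nu^{2/3}\log^3n$, and the theorem follows.
\end{proof}

\section{Conclusion and open problems}\label{sec:future}
\noindent
For the symmetric group, the four versions of the original question now stand as
follows.
\vskip5mm
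\begin{center}
\begin{tabular}{l||c|c}
& adjacent transpositions & all transpositions \\
\hline\hline
inversions & \cite{eriksen,bm} & \cite{sjostrand} \\
\hline
absolute length & Theorems~\ref{th:main} and~\ref{th:coxeter} & \cite{eh}
\end{tabular}
\end{center}
\vskip5mm
Our entry differs from the other three in one respect. It is exact on the infinite
line, and in $\tilde A_{n-1}$ for $t<n$, but in $A_n$ it carries an error term. We
have not found a closed formula for $A_n$ valid for all $n$ and $t$. A first step
would be to compute the contribution of one end of a long path.

Theorem~\ref{th:main} also calls for a combinatorial explanation. The planar walk
appears in our proof only after a linear system has been solved, and the identity
between cycles and current is obtained by computing both sides. Is there a coupling
behind either of them?

Finally, we expanded the relation~\eqref{eq:macmahon} only to first order in
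$\theta-1$. The second order concerns the variance of the number of $k$-cycles. Can
that too be written in terms of the kernel $K$?

\end{document}
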